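\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}
\title{On maximum weight cliques of disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disk graph has a finite family of disks in the plane as its vertex set, with an edge between any two disks that meet. When all radii are equal, a clique of maximum weight can be found in polynomial time by a 1990 algorithm of Clark, Colbourn, and Johnson. We show that, under standard assumptions, no such algorithm exists for unequal radii. Assuming the Exponential Time Hypothesis, a maximum weight clique among $n$ disks cannot be found in time $n^{o(\log n)}$, even if the radii are arbitrarily close to $1$ and the weights have $O(\log^2 n)$ bits. The same holds for unit balls in $\R^3$. Furthermore, the problem for disks is W[1]-hard when parameterized by the number of distinct radii, and, with no complexity assumption, the clique polytope of a disk graph can have extension complexity $n^{\Omega(\log n)}$. Our instances are obtained by clustering disks around a periodic orbit of a cyclic graph with winding fraction $\frac{l}{2l+1}$.
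\end{abstract}
\maketitle

\section{Introduction}

Let $n$ closed disks in the plane be given, each with a nonnegative integer weight. The \emph{maximum weight clique problem} asks for a heaviest subfamily in which every two disks meet. The same question can be asked for balls in $\R^d$. For unit balls it asks for a heaviest subset of diameter at most $2$ in a finite point set, that is, for a heaviest simplex of a Vietoris--Rips complex.

The complexity of finding cliques in disk graphs is a long-standing problem in computational geometry. It was posed, for unit weights, by Fishkin \cite{Fishkin} and by Amb\"uhl and Wagner \cite{AW}, and the case of radii in $[1,1+\eta]$ is singled out in \cite{EKM}. The main published results are as follows.
\begin{itemize}
\item[(i)] If all disks have the same radius, then Clark, Colbourn, and Johnson find a maximum clique in polynomial time \cite{CCJ}.
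\item[(ii)] If there are $\kappa$ distinct radii, then Keil and Mondal find a maximum clique in time $n^{2\kappa+O(1)}$ \cite{KM}.
\item[(iii)] For arbitrary disks, and for unit balls in $\R^3$, Bonamy et al.\ give a randomized efficient approximation scheme and an exact algorithm with running time $2^{\tilde O(n^{2/3})}$ \cite{Bonamy}.
\item[(iv)] For arbitrary balls in $\R^3$, and for unit balls in $\R^4$, the problem is NP-hard \cite{Bonamy}.
\end{itemize}
The algorithms in (i) and (ii) cover all cliques by induced subgraphs with bipartite complement, so they handle arbitrary weights as well. Disks and three-dimensional unit balls lie between (i) and (iv). We know of no earlier hardness result for either class, with or without weights; the lack of lower bounds for disks is also noted in \cite{Gao}. One obstacle is that in the complement of such a graph any two disjoint odd cycles are joined by an edge \cite{Bonamy}, which rules out the usual reductions by local gadgets.

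We determine, under standard assumptions, whether the weighted problem is solvable in polynomial time. For both classes it is not.

\vspace{2mm}
\noindent{\bf Main Theorem (Theorem~\ref{thm:main})} Fix $\eta>0$. Consider the maximum weight clique problem for $n$ given disks with radii in $[1,1+\eta]$, or for $n$ given unit balls in $\R^3$.
\begin{itemize}
\item Assuming the Exponential Time Hypothesis, neither problem can be solved in time $n^{o(\log n)}$, even for weights with $O(\log^2 n)$ bits.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither problem can be solved in polynomial time. The problem for disks is W[1]-hard when parameterized by the number of distinct radii.
\end{itemize}
\vspace{2mm}

In particular, for weighted disks the exponent in (ii) has to grow with $\kappa$, and three is the first dimension in which a heaviest Vietoris--Rips simplex cannot be found in polynomial time. The theorem has two limitations. It does not assert NP-hardness. Also, its weights are as large as $n^{O(\log n)}$, so they cannot be simulated by repeating disks, and it gives no lower bound for unit weights.

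The same construction limits linear programming methods unconditionally.

\vspace{2mm}
\noindent{\bf Secondary Theorem (Theorem~\ref{thm:xc})} For infinitely many $n$ there is a graph on $n$ vertices which is both a disk graph and a unit ball graph in $\R^3$, and whose clique polytope has extension complexity $n^{\Omega(\log n)}$.
\vspace{2mm}

Passing to complements gives a consequence outside geometry. Maximum weight stable sets can be found in polynomial time in graphs without two disjoint odd cycles \cite{AWZ}, and more generally in graphs with boundedly many disjoint odd cycles \cite{FJWY}. In the first case there is also an extended formulation of quadratic size \cite{CFHW}. Corollary~\ref{cor:iocp} shows that these results do not carry over to the induced packings of odd cycles studied in \cite{Bonamy,DP}.

Our construction shares an idea with the work of Adamaszek, Adams, and Reddy on Vietoris--Rips complexes of ellipses \cite{AAR}, which builds on \cite{AA}. They show that the clique complex of a cyclic graph is an odd sphere except at the winding fractions $\frac{l}{2l+1}$, where it is governed by periodic orbits of odd length. They then prescribe the number of such orbits by placing sample points very close to one inscribed equilateral triangle. We also place every object very close to one periodic orbit, an equilateral star with $2l+1$ vertices. A point on a curve has one degree of freedom there, but a disk or a unit ball has three. This turns out to be enough to prescribe any submodular energy on a grid drawn on a M\"obius band, with the twist supplied by the odd length of the orbit. Our main new step, Proposition~\ref{prop:apex}, uses the twist to simulate a variable that interacts with the entire grid, while enlarging the grid by only a constant factor.

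Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:star} we pass from cyclic graphs to star graphs. Section~\ref{sec:grids} studies energies on twisted grids, and Section~\ref{sec:encode} encodes them in weighted star graphs. We realize star graphs by disks and balls in Section~\ref{sec:geometry}, and we prove the two theorems in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and weights}
Weights are nonnegative integers written in binary, and $\omega(K)$ is the total weight of a vertex set $K$. Disks and balls are closed, and are given by rational centers and radii. Our lower bounds therefore also hold when only the intersection graph is given.

\subsection*{Hardness assumptions}
The Exponential Time Hypothesis (ETH) implies that the size of a largest stable set in a graph on $\nu$ vertices cannot be computed in time $2^{o(\nu)}$ \cite{IPZ}. Deciding whether a graph has a clique on $k$ vertices is W[1]-hard with parameter $k$ \cite{DF}.

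\subsection*{Extension complexity}
The \emph{clique polytope} of a graph is the convex hull of the indicator vectors of its cliques. The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that maps affinely onto $P$. We use the following standard bound.

\begin{lemma}[\cite{Yannakakis,FMPTW,KW}]\label{lem:udisj}
Suppose there are points $v_\sigma\in P$ and affine functions $\ell_b$ that are nonnegative on $P$, indexed by $\sigma,b\in\{0,1\}^\nu$, such that $\ell_b(v_\sigma)=(1-b\cdot\sigma)^2$. Then $\xc(P)\ge(3/2)^\nu-1$.
\end{lemma}

\noindent Indeed, the matrix $(\ell_b(v_\sigma))$ has nonnegative rank at most $\xc(P)+1$ by \cite{Yannakakis}, and at least $(3/2)^\nu$ by \cite{KW}.

\subsection*{Monge functions}
Let $I$ and $J$ be finite intervals of integers. A function $c\colon I\times J\to\Z$ is \emph{Monge}, or submodular, if
\[ \Delta c(s,t):=c(s,t)-c(s-1,t)-c(s,t-1)+c(s-1,t-1)\le0 \]
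wherever this is defined; see \cite{BKR}. The property is preserved by sums, by nonnegative multiples, by exchanging the arguments, by negating both arguments, and by applying nondecreasing maps to the arguments. The function $c(s,t)=|s-t|$ is Monge, since $\Delta c(s,t)$ is $-2$ for $s=t$ and $0$ otherwise.

\subsection*{Conventions}
Throughout, $D\ge3$ is odd and $X=\{-\frac{D-1}{2},\ldots,\frac{D-1}{2}\}$. Each element $\zeta$ of $X_2=\{-\frac{D^2-1}{2},\ldots,\frac{D^2-1}{2}\}$ has a unique expression
\[ \zeta=D\,\hi(\zeta)+\lo(\zeta)\quad\mbox{with}\quad\hi(\zeta),\lo(\zeta)\in X. \]
The map $\hi$ is odd and nondecreasing.

If a function $E$ is given as a sum of terms, then its \emph{norm} $\|E\|$ is the sum of the largest absolute values of the terms. A \emph{pair function} on $X^k$, for $k\ge2$, is a sum $F(y)=\sum_{i<j}F_{ij}(y_i,y_j)$ with arbitrary $F_{ij}\colon X\times X\to\Z$. We write $[\,\cdot\,]$ for the indicator of a condition.

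We refer to the following observation as the \emph{penalty principle}. Let $f$ and $\Pi$ be functions on a finite set, where $|f|\le B$, and where $\Pi$ takes nonnegative integer values and vanishes somewhere. Then every minimizer of $f+(2B+1)\Pi$ is a zero of $\Pi$.

\section{Cyclic graphs and star graphs}\label{sec:star}

The regular cyclic graph $C_n^m$ of \cite{AA,AAR} has vertex set $\Z/n$, with an edge from each vertex to the next $m$ vertices. Its winding fraction is $\frac mn$, and its dynamics is $v\mapsto v+m$. Let $N=2l+1\ge3$. The graph $C_{dN}^{dl}$ has winding fraction $\frac{l}{2l+1}$, and it has $d$ periodic orbits, each of length $N$.

Write $(a,t)$ for the vertex $dla+t$, where $a\in\Z/N$ and $1\le t\le d$. Then $t$ names an orbit and $a$ is the position along it. The only nonadjacent pairs are $\{(a,t),(a+1,t')\}$ with $t'>t$. So the graph consists of $N$ clusters, and all of its structure lies in comparisons between consecutive clusters. We keep this form, but allow three coordinates in each cluster.

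\begin{definition}\label{def:star}
Let $N\ge3$ be odd. A \emph{star graph of period $N$} has as its vertices finitely many tuples $(a,\lambda,\rho,z)\in\Z/N\times\Z^3$. Two distinct vertices are adjacent unless they can be written as $(a,\lambda,\rho,z)$ and $(a+1,\lambda',\rho',z')$ with
\[ \rho+\lambda'+(z-z')^2>0. \]
We call $z$ the \emph{height} of the vertex $(a,\lambda,\rho,z)$.
\end{definition}

The name refers to the star polygon traced by the orbit. The vertices $(a,t,-t,0)$ with $1\le t\le d$ recover the undirected graph underlying $C_{dN}^{dl}$.

\section{Twisted grids}\label{sec:grids}

\begin{definition}
A \emph{twisted grid} $\Gamma$ with parameters $(N,w)$, where $N\ge1$ is odd and $w\ge0$, has the set of \emph{sites} $\Z\times\{-w,\ldots,w\}$. Each site has a \emph{type}, small or large, and types are invariant under the glide reflection
\[ \tau(a,i)=(a+N,-i). \]
The \emph{range} of a small site is $X$, and the range of a large site is $X_2$. A \emph{labelling} $h$ assigns to each site an element of its range so that $h(\tau p)=-h(p)$. The \emph{size} of $\Gamma$ is $S=N(2w+1)$.
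\end{definition}

The site $(a,i)$ lies in column $a$ and row $i$. Sites at distance one are joined by a \emph{horizontal} or \emph{vertical edge}. A labelling can be chosen freely on any $N$ consecutive columns, and is then determined. We put $\bar h(p)=h(p)$ if $p$ is small, and $\bar h(p)=\hi(h(p))$ if $p$ is large. Thus $\bar h(p)\in X$ and $\bar h(\tau p)=-\bar h(p)$.

\begin{definition}\label{def:energy}
An \emph{energy with $k$ apexes} on $\Gamma$ is a function $E(h,y)$ of a labelling $h$ and a vector $y\in X^k$, given as a finite sum of integer-valued terms of the following kinds:
\begin{itemize}
\item[(V)] $c(h(p),h(q))$, where $pq$ is a vertical edge and $c$ is Monge;
\item[(H)] $c(\bar h(p),\bar h(q))$, where $pq$ is a horizontal edge and $c$ is Monge;
\item[(A)] $c(\bar h(p),y_j)$, where $p$ is a site and $c$ is arbitrary;
\item[(B)] $c(y_i,y_j)$, where $i<j$ and $c$ is arbitrary.
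\end{itemize}
\end{definition}

A term can be moved by $\tau$, negating its site arguments, without changing its value, kind, or norm. Terms of the same kind with the same arguments can be merged without increasing the norm.

On an untwisted grid, a sum of Monge terms can be minimized by one minimum cut computation \cite{Ishikawa,SF}. In contrast, we show that an energy without apexes on a twisted grid can simulate any pair function.

\subsection{Removing an apex}

We copy the apex into every gap between two columns, with alternating signs. Where a copy has to cross a horizontal edge, the two values are stored as the two digits of one large site. Reading the low digit is not a Monge operation, but it becomes one after we subtract a large bilinear term. Every old site meets one such term from each side, and the two cancel because their signs are opposite. Finally, since horizontal edges only ever transmit one digit, the process can be repeated without enlarging the ranges. The layer-by-layer growth is reminiscent of the layered wheels of \cite{ST}.

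\begin{proposition}\label{prop:apex}
Let $\Gamma$ be a twisted grid with parameters $(N,w)$ and size $S$. There is a twisted grid $\Gamma'$ with parameters $(5N,5w+3)$, and a labelling $h^x$ of $\Gamma'$ for each labelling $h$ of $\Gamma$ and each $x\in X$, with the following property. For every energy $E$ with $k\ge1$ apexes on $\Gamma$ there is an energy $E'$ with $k-1$ apexes on $\Gamma'$ such that
\begin{enumerate}
\item[(i)] $E'(h^x,y_1,\ldots,y_{k-1})=E(h,y_1,\ldots,y_{k-1},x)$ for all $h$, $x$, and $y_1,\ldots,y_{k-1}$,
\item[(ii)] $\min E'=\min E$, and
\item[(iii)] $\|E'\|+1=O(S^2D^5(\|E\|+1))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe columns $0,\ldots,5N$ of $\Gamma'$. For a site $p=(a,i)$ of $\Gamma$ with $0\le a\le N$, the five sites $(5a,5i+r)$ with $|r|\le2$ form the \emph{bar} of $p$, and they have the type of $p$. Rows $5w+3$ and $-5w-3$ consist of small sites, and are called the upper and lower \emph{rails}.

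Let $\mathcal E$ be the set of the $S$ horizontal edges $e=pq$ of $\Gamma$ with $p=(a-1,i)$, $q=(a,i)$, and $1\le a\le N$. Whenever an edge $e\in\mathcal E$ is under discussion, $p$, $q$, and $a$ have this meaning. The twenty sites between the bar $\sP$ of $p$ and the bar $\sQ$ of $q$ form the \emph{tile} of $e$, and are named as follows.
\[
\begin{array}{c|cccc|c}
\sP&\sY&\sY&\sY&\sY&\sQ\\
\sP&\sU&\sU&\sY&\sY&\sQ\\
\sP&\sY&\sZ&\sY&\sY&\sQ\\
\sP&\sY&\sV&\sV&\sV&\sQ\\
\sP&\sY&\sY&\sY&\sY&\sQ
\end{array}
\]
The site $\sZ$ is large, and the other sites of the tile are small. The tiles with a given value of $a$ form \emph{strip} $a$. The types in columns $0$ and $5N$ match under the glide reflection of $\Gamma'$, so this defines a twisted grid.

Put $x_a=(-1)^ax$. The labelling $h^x$ equals $h(p)$ on the bar of each site $p$, equals $x$ on the upper rail, and equals $-x$ on the lower rail. On the tile of $e$ it is given by
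\[ \sU\mapsto\bar h(p),\qquad\sV\mapsto\bar h(q),\qquad\sY\mapsto x_a,\qquad\sZ\mapsto Dx_a+\bar h(p). \]

We next force a labelling to be almost of this form. Call the following edges in columns $0,\ldots,5N$ \emph{links}:
\begin{itemize}
\item the edges inside a bar, and the edges inside a rail;
\item in each tile, the edges $\sP\sU$, $\sU\sU$, $\sV\sV$, $\sV\sQ$, and the two edges $\sY\sZ$, all of which are horizontal;
\item the edges between two sites $\sY$ of the same strip, whether or not they lie in the same tile;
\item the edges from strip $a$ to the upper rail if $a$ is even, and to the lower rail if $a$ is odd.
\end{itemize}
For a labelling $f$ of $\Gamma'$, let $\Pi(f)$ be the sum of $|f(s)-f(t)|$ over the vertical links $st$ and of $|\bar f(s)-\bar f(t)|$ over the horizontal links $st$. These terms are of kinds (V) and (H), and $\Pi(h^x)=0$.

Suppose $\Pi(f)=0$. Then $f$ is constant on each bar, and these constants define a labelling $h$ of $\Gamma$. It has a constant value $x$ on the upper rail. Since $f(0,-5w-3)=-f(5N,5w+3)$, it has the value $-x$ on the lower rail. The sites $\sY$ and $\sZ$ of strip $a$ are connected by links to each other and to one rail, so $\bar f=x_a$ on all of them. The sites $\sU$ and $\sV$ of a tile carry $\bar h(p)$ and $\bar h(q)$. Hence
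\begin{equation}\label{eq:zeros}
f=h^x,\mbox{ except that the site $\sZ$ of each }e\in\mathcal E\mbox{ carries }Dx_a+\mu_e\mbox{ for some }\mu_e\in X.
\end{equation}

We now transfer the energy. By moving and merging terms, we may assume that the (V) terms of $E$ lie in columns $1,\ldots,N$, that its (A) terms lie in columns $0,\ldots,N-1$, and that its (H) terms are $c_e(\bar h(p),\bar h(q))$ for $e\in\mathcal E$. Every site in columns $0,\ldots,N-1$ is the left end of exactly one $e\in\mathcal E$. So we may also assume that the (A) terms involving $y_k$ are $b_e(\bar h(p),y_k)$ for $e\in\mathcal E$. Any of the functions $b_e$ and $c_e$ may be zero. Let
\[ \Lambda=2\|E\|+1\quad\mbox{and}\quad K=4(\Lambda D+\|E\|), \]
and let $E''$ be the sum of the following terms.
\begin{itemize}
\item Each (V) term of $E$, placed on the vertical edge between the two corresponding bars.
\item Each (A) term not involving $y_k$, placed at a site of the corresponding bar.
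\item Each (B) term. If it involves $y_k$, then we replace $y_k$ by the label of the site $(0,5w+3)$, which gives an (A) term.
\item For every $e\in\mathcal E$, the two terms
\begin{align*}
&\Lambda\,|\lo(\zeta)-u|+b_e\bigl(u,(-1)^a\hi(\zeta)\bigr)-K\,\hi(\zeta)\,u,\\
&c_e\bigl(\lo(\zeta),v\bigr)-K\,\hi(\zeta)\,v,
\end{align*}
where $\zeta$ is the label of $\sZ$, and $u$ and $v$ are the labels of the sites directly above and below $\sZ$.
\end{itemize}
We claim that the last two terms are Monge, and hence of kind (V). Consider a mixed difference $\Delta$ involving $\zeta-1$ and $\zeta$. If $\hi(\zeta-1)=\hi(\zeta)$, then $\lo(\zeta-1)=\lo(\zeta)-1$, and we obtain a mixed difference of the Monge function $\Lambda|s-t|$ or $c_e$. Otherwise $\hi(\zeta-1)=\hi(\zeta)-1$. Then the summand containing $K$ contributes $-K$, and the other summands contribute at most $4(\Lambda D+\|E\|)=K$. This proves the claim. Therefore
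\[ E'=E''+(2\|E''\|+1)\,\Pi \]
is an energy with $k-1$ apexes.

Let $f$ be as in \eqref{eq:zeros}. The summands containing $K$ add up to $-Kx$ times
\[ \sum_{i=-w}^{w}\sum_{a=1}^{N}(-1)^a\bigl(\bar h(a-1,i)+\bar h(a,i)\bigr)=-\sum_{i=-w}^{w}\bigl(\bar h(0,i)+\bar h(N,i)\bigr)=0. \]
The first equality holds because the inner sum telescopes and $N$ is odd. The second holds because $\bar h(N,i)=-\bar h(0,-i)$. It follows that
\begin{multline*}
E'(f,y_1,\ldots,y_{k-1})=E(h,y_1,\ldots,y_{k-1},x)\\
+\sum_{e\in\mathcal E}\Bigl(\Lambda\,|\mu_e-\bar h(p)|+c_e(\mu_e,\bar h(q))-c_e(\bar h(p),\bar h(q))\Bigr).
\end{multline*}
The summand for $e$ is zero if $\mu_e=\bar h(p)$, which gives (i). Otherwise it is positive, by the choice of $\Lambda$. By the penalty principle the minimum of $E'$ is attained where $\Pi=0$, so (ii) follows. Finally, $\|E''\|=O(SD^3(\|E\|+1))$, and $\Pi$ has $O(S)$ terms, each at most $D^2$. This gives (iii).
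\end{proof}

\subsection{Straight energies}

Once no apexes are left, we move all general terms onto horizontal edges. This step is what keeps the number of distinct radii small.

\begin{definition}
A \emph{straight energy} on a twisted grid is a finite sum of terms $c(h(p),h(q))$ with $pq$ horizontal and $c$ Monge, and of terms $\Lambda|h(p)-h(q)|$ with $pq$ vertical and $\Lambda$ a nonnegative integer. We require that no term involves a site of the top or bottom row.
\end{definition}

\noindent Unlike in Definition~\ref{def:energy}, a horizontal term may now depend on both digits of a large site.

\begin{lemma}\label{lem:straight}
Let $\Gamma$ be a twisted grid with parameters $(N,w)$ and size $S$. There is a twisted grid $\Gamma^*$ with parameters $(3N,2w+1)$, and a map $h\mapsto h^*$ of labellings, with the following property. For every energy $E$ without apexes on $\Gamma$ there is a straight energy $E^*$ on $\Gamma^*$ with $E^*(h^*)=E(h)$, with $\min E^*=\min E$, and with $\|E^*\|=O(SD^2(\|E\|+1))$.
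\end{lemma}

\begin{proof}
For $1\le a\le N$, the \emph{copies} of the site $(a,i)$ are $(3a-1,2i)$, $(3a,2i)$, and $(3a+1,2i)$, together with $(3a-1,2i+1)$ if $i<w$, and $(3a,2i-1)$ if $i>-w$. They have the type of $(a,i)$, and $h^*$ gives them the label $h(a,i)$. All other sites in columns $2,\ldots,3N+1$ are small, with label $0$. This determines $\Gamma^*$ and $h^*$. Note that $h^*(1,2i)=-h(N,-i)=h(0,i)$.

Move the (V) terms of $E$ into columns $1,\ldots,N$, and its (H) terms into columns $0,\ldots,N$. An (H) term on $(a-1,i)(a,i)$ is Monge as a function of the full labels, since $\hi$ is nondecreasing. Place it on the edge $(3a-2,2i)(3a-1,2i)$. Place a (V) term on $(a,i)(a,i+1)$ on the horizontal edge $(3a-1,2i+1)(3a,2i+1)$. For every two adjacent copies of the same site, add $2\|E\|+1$ times the absolute difference of their labels. Let $E^*$ be the resulting sum. The copies of a site form a connected set, so the claims follow from the penalty principle.
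\end{proof}

\section{From twisted grids to star graphs}\label{sec:encode}

We expand each Monge term in threshold indicators, as in \cite{BKR,SF}, and we make each indicator a vertex of a star graph.

\begin{proposition}\label{prop:encode}
Let $\Gamma$ be a twisted grid with parameters $(N,w)$ and size $S$, where $N\ge3$ and $w\ge1$. There is a star graph $\Sigma$ of period $N$, and a clique $K_h$ of $\Sigma$ for each labelling $h$, such that
\begin{enumerate}
\item[(i)] $\Sigma$ has at least $N$ and at most $O(SD^4)$ vertices, at most $3w$ distinct heights, and coordinates $\lambda,\rho,z$ of absolute value $(wD)^{O(1)}$,
\item[(ii)] every clique of $\Sigma$ is contained in some $K_h$, and
\item[(iii)] for every straight energy $E$ there are weights $\omega$ on $\Sigma$, of total $O(D^4\|E\|)$, and an integer $C$, such that $\omega(K_h)=C-E(h)$ for all $h$.
\end{enumerate}
\end{proposition}

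\begin{proof}
Given a labelling $h$, put $g(a,j)=(-1)^ah(a,(-1)^aj)$. Since $N$ is odd, the condition $h(\tau p)=-h(p)$ says exactly that $g(a+N,j)=g(a,j)$. So a labelling is the same as an independent choice of the variables $g(a,j)$, for $a\in\Z/N$ and $|j|\le w$, each in its range.

Let $T=D^2$, so that all labels have absolute value less than $T/2$. A \emph{test} is a tuple $(a,j,\alpha,\beta,t)$ in which $a\in\Z/N$, the integer $j$ is even with $-w\le j<w$, the integers $\alpha$ and $\beta$ lie in $[-2T,2T]$, and $t\in\{-T,0,T\}$. A labelling \emph{passes} this test if
\begin{equation}\label{eq:test}
-g(a-1,-j-s)\ge\alpha+st\quad\mbox{and}\quad g(a,j+s)\ge\beta+st\qquad\mbox{for }s=0,1.
\end{equation}
We discard the tests that no labelling passes. Let $M=T^2$. Each remaining test becomes the vertex $(a,\lambda,\rho,z)$ of $\Sigma$ with
\[ z=M(2j+1)+t,\qquad\lambda=2M^2+8M\alpha+4Mt-2z^2,\qquad\rho=2M^2+8M\beta+4Mt-2z^2. \]
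Distinct tests give distinct vertices, and there are $w$ choices of $j$, so (i) holds. Let $K_h$ be the set of tests passed by $h$.

We now identify the edges of $\Sigma$. A variable $g(a,\cdot)$ receives lower bounds only from tests $(a,j,\alpha,\beta,t)$, and upper bounds only from tests $(a+1,j',\alpha',\beta',t')$. Two such bounds concern the same variable when $j+s=-j'-s'$, and this forces $s=s'$ by parity. Hence the two tests impose contradictory bounds if and only if
\begin{equation}\label{eq:conflict}
j+j'=-2s\quad\mbox{and}\quad\beta+\alpha'+s(t+t')\ge1\qquad\mbox{for some }s\in\{0,1\}.
\end{equation}
On the other hand, the quantity in Definition~\ref{def:star} is
\[ \Phi:=\rho+\lambda'+(z-z')^2=4M^2+8M(\beta+\alpha')+4M(t+t')-(z+z')^2, \]
where $z+z'=2M(j+j'+1)+t+t'$ and $j+j'+1$ is odd. If $|j+j'+1|\ge3$, then $|z+z'|\ge5M$, and so $\Phi\le4M^2+40MT-25M^2<0$ because $T\ge9$. Otherwise $j+j'=-2s$ with $s\in\{0,1\}$, and expanding the square gives
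\[ \Phi=8M\bigl(\beta+\alpha'+s(t+t')\bigr)-(t+t')^2. \]
Since $0\le(t+t')^2\le4M$, we conclude that $\Phi>0$ if and only if \eqref{eq:conflict} holds.

So two tests are adjacent exactly when they impose no contradictory bounds. In particular, each $K_h$ is a clique. Conversely, fix a clique and a variable. The range of the variable and the half-lines prescribed for it by the tests of the clique are pairwise intersecting intervals of integers, so they have a common point. Choosing such a point for each variable gives a labelling that passes all tests of the clique. This proves (ii).

For (iii), represent $a$ by an integer. The four left-hand sides in \eqref{eq:test} are $(-1)^a$ times the labels at the corners of the unit square with columns $a-1,a$ and rows $(-1)^aj,(-1)^a(j+1)$. We call them the \emph{corner values} of this square. The squares that occur are those whose lower row has the parity of $a$, so they form one color class of a checkerboard. Hence every edge that avoids the top and bottom rows is a side of one of them. Every site $p$ outside these two rows is a corner of two of them, with corner value $h(p)$ in one and $-h(p)$ in the other.

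Let $\xi$ and $\xi'$ be the corner values on one side of such a square, and let $\alpha$ and $\beta$ lie in their respective ranges. If the side is horizontal, with $\xi$ on the left, then the condition ``$\xi\ge\alpha$ and $\xi'\ge\beta$'' is a test. Its last three entries are $(\alpha,\beta,-T)$ for the side $s=0$ and $(\alpha-T,\beta-T,T)$ for the side $s=1$; the other two inequalities in \eqref{eq:test} then hold automatically. If the side is vertical and $\alpha=\beta$, then the condition is again a test, with last entries $(\alpha,-T,0)$ or $(-T,\alpha,0)$. Taking one threshold on a horizontal side to be minimal shows that a lower bound on a single corner value is a test as well.

Now consider a term of $E$. Negating both arguments if necessary, we write it as a Monge function $c(\xi,\xi')$ of two corner values. Let $m$ and $m'$ be the minima of their ranges. Telescoping gives
\[ -c(\xi,\xi')=-c(m,m')+\sum_{\alpha>m}A_\alpha[\xi\ge\alpha]+\sum_{\beta>m'}B_\beta[\xi'\ge\beta]-\sum_{\alpha>m,\ \beta>m'}\Delta c(\alpha,\beta)\,[\xi\ge\alpha]\,[\xi'\ge\beta], \]
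where $A_\alpha=c(\alpha-1,m')-c(\alpha,m')$ and $B_\beta=c(m,\beta-1)-c(m,\beta)$. The coefficients $-\Delta c(\alpha,\beta)$ are nonnegative, and for a vertical term they vanish unless $\alpha=\beta$. If $A_\alpha<0$, we substitute $[\xi\ge\alpha]=1-[-\xi\ge1-\alpha]$ and recall that $-\xi$ is also a corner value. We do the same if $B_\beta<0$. Thus $-c$ is a constant plus a nonnegative integer combination of indicators of tests. There are $O(D^4)$ coefficients, each at most $4\max|c|$. Summing over the terms of $E$ gives the weights $\omega$.
\end{proof}

\section{Geometric lemmas for disks and balls}\label{sec:geometry}

Let $N=2l+1\ge3$ and $\theta=\frac{\pi}{2N}$. For $a\in\Z/N$, let $P_a\in\R^2$ be the point at distance $1/\cos\theta$ from the origin with argument $a(\pi-2\theta)=2\pi a\frac{l}{2l+1}$. These points form a periodic orbit of the rotation by $\frac{l}{2l+1}$ of a turn. Note that $\sin\theta\ge1/N$.

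\begin{lemma}\label{lem:orbit}
The points $P_a$ have the following properties.
\begin{enumerate}
\item[(i)] For all $r,r'\in\R$ we have $|rP_a-r'P_{a+1}|^2=(r+r')^2+(r-r')^2\tan^2\theta$.
\item[(ii)] The vectors $P_a-P_{a+1}$ and $P_a-P_{a-1}$ have length $2$ and form an angle of $2\theta$.
\item[(iii)] If $b\ne a\pm1$, then $|P_a-P_b|\le2-8/N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the law of cosines, the left-hand side of (i) is $(r^2+r'^2+2rr'\cos2\theta)/\cos^2\theta$. The numerator equals $(r+r')^2\cos^2\theta+(r-r')^2\sin^2\theta$, which gives (i) and the lengths in (ii). The isosceles triangles $0P_aP_{a+1}$ and $0P_aP_{a-1}$ have base angles $\theta$ and lie on opposite sides of the line $0P_a$, which gives the angle.

The points $P_a$ are the vertices of a regular $N$-gon, and its longest chords are the segments $P_aP_{a+1}$. Any other pair subtends a central angle of at most $\pi-6\theta$. Its distance is therefore at most $2\cos3\theta/\cos\theta=2-8\sin^2\theta$, which gives (iii).
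\end{proof}

By (i), rescaling the unit disks at $P_a$ and $P_{a+1}$ about the origin has the same effect on their tangency as lifting two unit balls out of the plane. This lets us treat both classes at once.

\begin{lemma}\label{lem:realize}
Fix $\eta>0$. Let $\Sigma$ be a star graph of period $N$ with $\kappa$ distinct heights, and with $|\lambda|,|\rho|,|z|\le B$ for all vertices, where $B\ge1$. Then $\Sigma$ is the intersection graph of disks with at most $\kappa$ distinct radii, all in $[1,1+\eta]$. It is also the intersection graph of unit balls in $\R^3$. Both representations can be computed in polynomial time, and they use rational numbers with $O(\log(NB))$ bits.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Let $\varepsilon=\gamma\eta/(N^3B^2)$, where $\gamma>0$ is a sufficiently small absolute constant. For a vertex $(a,\lambda,\rho,z)$, define $v\in\R^2$ by
\[ 2\langle v,P_a-P_{a+1}\rangle=\rho-\tfrac14\quad\mbox{and}\quad2\langle v,P_a-P_{a-1}\rangle=\lambda-\tfrac14. \]
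By Lemma~\ref{lem:orbit}(ii) the vector $v$ exists and $|v|=O(NB)$. We represent the vertex by the object with radius $r$ and center $o$, where
\begin{align*}
r&=1+\varepsilon z\cot\theta, & o&=rP_a+\varepsilon^2v &&\mbox{for disks,}\\
r&=1, & o&=(P_a+\varepsilon^2v,\ \varepsilon z) &&\mbox{for balls.}
\end{align*}
In both cases $r$ differs from $1$, and $o$ differs from $P_a$, by $O(\varepsilon NB)=O(\gamma\eta/N^2)$. By Lemma~\ref{lem:orbit}(iii), two objects whose first coordinates are not consecutive satisfy $|o-o'|\le r+r'-1/N^2$, so they meet.

Now consider vertices $(a,\lambda,\rho,z)$ and $(a+1,\lambda',\rho',z')$. By Lemma~\ref{lem:orbit}(i), in both cases
\begin{align*}
|o-o'|^2-(r+r')^2&=\varepsilon^2(z-z')^2+2\varepsilon^2\langle v-v',\,rP_a-r'P_{a+1}\rangle+\varepsilon^4|v-v'|^2\\
&=\varepsilon^2\Bigl(\rho+\lambda'+(z-z')^2-\tfrac12\Bigr)+O(\varepsilon^3N^2B^2).
\end{align*}
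For small $\gamma$ the error term is at most $\varepsilon^2/4$ in absolute value. Since $\rho+\lambda'+(z-z')^2$ is an integer, the two objects are disjoint exactly when it is positive. Hence the intersection graph is $\Sigma$.

For every pair of objects, $|o-o'|^2-(r+r')^2$ has absolute value at least $\varepsilon^2/4$. So we may round all coordinates and radii to $O(\log(1/\varepsilon))$ bits without changing the graph, rounding equal radii in the same way. The radius of a disk depends only on the height. Finally, we rescale the plane so that the smallest radius is $1$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:realize} is related to the representation in \cite{Bonamy} of the complement of one odd cycle together with several even cycles. A connection with the projective plane is also known for diameter graphs in $\R^3$ \cite{Swanepoel} and for digons of pairwise intersecting circles \cite{ADKPR}.
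\end{remark}

\section{Maximum weight cliques of disk graphs and unit ball graphs}\label{sec:main}

We first combine the preceding sections into one statement. Note that the graph does not depend on the function being encoded; only the weights do.

\begin{proposition}\label{prop:universal}
Fix $\eta>0$. For every $k\ge2$ and every odd $D\ge3$ there is a graph $\Sigma_{k,D}$, with a clique $K_y$ for each $y\in X^k$, such that the following hold.
\begin{enumerate}
\item[(i)] The number $n$ of vertices satisfies $5^k\le n=O(25^kD^4)$.
\item[(ii)] The graph is represented by disks with $O(5^k)$ distinct radii, all in $[1,1+\eta]$, and also by unit balls in $\R^3$.
\item[(iii)] For every pair function $F$ on $X^k$ there are weights $\omega$, each at most $(2^kD)^{O(k)}(\|F\|+1)$, and an integer $C$, such that $\omega(K_y)=C-F(y)$ for all $y$, and such that the maximum weight of a clique is $C-\min F$.
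\end{enumerate}
The representations, the weights, and $C$ can be computed in time polynomial in $2^k$, $D$, and $\log(\|F\|+2)$.
\end{proposition}

\begin{proof}
Start with the twisted grid with parameters $(1,0)$ whose sites are all small. Regard $F$ as an energy with $k$ apexes on this grid, having only terms of kind (B). Apply Proposition~\ref{prop:apex} $k$ times, and then apply Lemma~\ref{lem:straight}. We obtain a twisted grid with $N=3\cdot5^k$ and $w=O(5^k)$, which does not depend on $F$, and a straight energy $E$ on it with $\min E=\min F$. Every grid in this process has size $O(25^k)$, so
\[ \|E\|\le(2^kD)^{O(k)}(\|F\|+1). \]

For $y\in X^k$, let $h_y$ be obtained from the zero labelling by applying the maps $h\mapsto h^{y_k}$, \ldots, $h\mapsto h^{y_1}$, and $h\mapsto h^*$, in this order. Then $h_y$ does not depend on $F$, and $E(h_y)=F(y)$.

Let $\Sigma_{k,D}$ be the star graph given by Proposition~\ref{prop:encode}, and let $K_y=K_{h_y}$. Claim (i) follows from Proposition~\ref{prop:encode}(i), and (ii) then follows from Lemma~\ref{lem:realize}. Take $\omega$ and $C$ from Proposition~\ref{prop:encode}(iii). The weights are nonnegative and every clique lies in some $K_h$, so the maximum weight of a clique is $\max_h(C-E(h))=C-\min F$. This proves (iii).

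Each step is explicit. After merging, every energy in the process has $O(k\,25^k)$ terms, and each term is a table with at most $D^4$ entries. The bound on the running time follows.
\end{proof}

For $D=2^k+1$ we fix a surjection $X\to\{0,1\}^k$. Applying it in every coordinate gives a surjection $y\mapsto\sigma(y)$ from $X^k$ onto $\{0,1\}^{k^2}$. Every integer polynomial of degree at most two in $\sigma(y)$ is then a pair function of $y$. The graph $\Sigma_k:=\Sigma_{k,2^k+1}$ has $n=2^{\Theta(k)}$ vertices.

\begin{theorem}\label{thm:main}
Fix $\eta>0$. Consider the maximum weight clique problem for $n$ given disks with radii in $[1,1+\eta]$, or for $n$ given unit balls in $\R^3$.
\begin{itemize}
\item Assuming ETH, neither problem can be solved in time $n^{o(\log n)}$, even for weights with $O(\log^2 n)$ bits.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither problem can be solved in polynomial time. The problem for disks is $\mathrm{W}[1]$-hard when parameterized by the number of distinct radii.
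\end{itemize}
\end{theorem}

\begin{proof}
Let $H$ be a graph with vertex set $\{1,\ldots,\nu\}$, where $\nu\ge2$. For the first claim, let $k=\lceil\sqrt\nu\,\rceil$, and consider the pair function
\[ F(y)=\sum_{uv\in E(H)}\sigma_u(y)\sigma_v(y)-\sum_{u=1}^{\nu}\sigma_u(y). \]
If both ends of an edge have $\sigma=1$, then changing one of them to $0$ does not increase this expression. Hence $-\min F$ is the size of a largest stable set of $H$. Proposition~\ref{prop:universal} produces, in time $2^{O(\sqrt\nu)}$, a weighting of $\Sigma_k$ whose maximum clique weight is $C-\min F$. Since $\|F\|=O(\nu^2)$, the weights have $O(k^2)=O(\log^2n)$ bits. An algorithm with running time $n^{o(\log n)}=2^{o(k^2)}$ would therefore compute the size of a largest stable set of $H$ in time $2^{o(\nu)}$, contradicting ETH.

For the second claim, let $k\ge2$ be arbitrary. Choose an odd $D\in\{\nu,\nu+1\}$ and a surjection from $X$ onto the vertices of $H$. Let $F_{ij}(y_i,y_j)$ be $0$ if the images of $y_i$ and $y_j$ are adjacent in $H$, and $1$ otherwise. Then $H$ has a clique on $k$ vertices if and only if $\min F=0$, which holds if and only if $\Sigma_{k,D}$ has a clique of weight at least $C$. The instance is computed in time $2^{O(k)}\nu^{O(1)}$, and its disk representation has $O(5^k)$ distinct radii. This is a parameterized reduction, which proves W[1]-hardness. Moreover, a polynomial time algorithm for either class would decide whether $H$ has a clique on $k$ vertices in time $2^{O(k)}\nu^{O(1)}$, giving $\mathrm{FPT}=\mathrm{W}[1]$.
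\end{proof}

\begin{theorem}\label{thm:xc}
The graph $\Sigma_k$ is both a disk graph and a unit ball graph in $\R^3$. If $n$ is its number of vertices, then its clique polytope has extension complexity at least $(3/2)^{k^2}-1=n^{\Omega(\log n)}$.
\end{theorem}

\begin{proof}
Let $\nu=k^2$. For $\sigma\in\{0,1\}^\nu$, choose $y$ with $\sigma(y)=\sigma$, and let $v_\sigma$ be the indicator vector of $K_y$. For $b\in\{0,1\}^\nu$, apply Proposition~\ref{prop:universal}(iii) to the pair function $F_b(y)=(1-b\cdot\sigma(y))^2$, obtaining $\omega_b$ and $C_b$. Since $F_b\ge0$, every clique has $\omega_b$-weight at most $C_b$. So the affine function $\ell_b(v)=C_b-\langle\omega_b,v\rangle$ is nonnegative on the clique polytope, and $\ell_b(v_\sigma)=(1-b\cdot\sigma)^2$. Now apply Lemma~\ref{lem:udisj}.
\end{proof}

\begin{corollary}\label{cor:iocp}
Consider the graphs in which no induced subgraph is a disjoint union of two odd cycles. On this class, the maximum weight stable set problem cannot be solved in time $n^{o(\log n)}$ assuming ETH, nor in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. The stable set polytopes of these graphs can have extension complexity $n^{\Omega(\log n)}$.
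\end{corollary}

\begin{proof}
The complement of a disk graph belongs to this class by \cite[Theorem~1]{Bonamy}. Apply Theorems~\ref{thm:main} and \ref{thm:xc}.
\end{proof}

\section{Conclusions}

Each application of Proposition~\ref{prop:apex} multiplies the size of the grid by a constant, so $n$ disks encode about $\log n$ variables with about $\log n$ bits each. This is why our lower bounds are quasi-polynomial. A way to remove $k$ apexes while enlarging the grid by a factor polynomial in $k$ would show that the maximum weight clique problem for disks is NP-hard, and we do not know whether this is possible. It would also be interesting to find the correct exponent of $n$ for weighted disks with $\kappa$ distinct radii. The algorithm of \cite{KM} has an exponent linear in $\kappa$, whereas our construction encodes only about $\log\kappa$ variables.

\end{document}
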